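# On the singularities formed in antistokes directions by solutions of nonlinear differential systems, without genericity assumptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A solution of an analytic nonlinear system that tends to zero along a ray ending at an irregular singular point typically does so in a whole sector, bounded by antistokes directions. We study its behavior at the edges of that sector.

For generic systems of rank one this problem was treated by O. Costin and R. D. Costin [5]. Their main result (Theorems 1 and 2 there) is a two-scale expansion $y\sim\sum x^{-m}F_m(\xi)$, $\xi=Ce^{-\lambda x}x^{\alpha}$, with Gevrey estimates on compact parts of the Riemann surface of $F_0$. Each isolated singularity of $F_0$ produces a nearly periodic array of singularities of $y$. The eigenvalues must be nonresonant and have distinct arguments. The Gevrey constant is not identified, and depends on the compact set. That singularities exist at all is shown for certain weakly nonlinear systems and in examples.

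Here we assume only that the linear part is invertible. Any rank, resonances, collinear eigenvalues and Jordan blocks are allowed. The second scale $\xi$ is then a vector, and solves a triangular system (Theorem 1).

The two-scale expansion is shown to be Borel summable, on every sheet, and its sum gives the solution up to an explicit exponential error. We find the optimal Gevrey constant. It depends only on the eigenvalues and is the same on all sheets (Theorem 2).

For a class of systems that includes generic polynomial ones, *every* singularity of $F_0$, isolated or not, is reproduced by $y$. Moreover, singularities always occur: a decaying solution is either holomorphic at infinity, or has singularities with bounded gaps along both edges of its sector (Theorem 3).

One would like this correspondence of singularities to hold for all analytic systems. It does not. We construct an entire system, with generic eigenvalues, for which $F_0$ is singular and $y$ has no singularity in $\mathbb C\setminus\{0\}$ (Theorem 4).

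The correspondence remains open for polynomial systems outside our class, when the singularities of $F_0$ are not isolated. We do not classify the types of singularities. As in [5], only a bounded distance beyond the edge is covered.

## 2. Setting

The system is
$$y'=f(z,y),\qquad z=x^{-1/q},\qquad y\in\mathbb C^n, \tag{1}$$
where $q\ge1$ is an integer and $x$ is large, on the Riemann surface of the logarithm. A rank $q$ system $dy/dX=X^{q-1}g(1/X,y)$ takes this form with $x=X^q$. We assume throughout that $f$ is holomorphic in a domain $\Omega\subset\mathbb C^{1+n}$ containing the origin, that $f(0,0)=0$, and that
$$\Lambda=-\partial_yf(0,0)\quad\text{is invertible.}$$
The *limit equation* is
$$u'=f(0,u). \tag{2}$$

A direction is *antistokes* if $\Re(\lambda_jx)=0$ on it for some eigenvalue $\lambda_j$ of $\Lambda$. A solution *decays* in an open sector if, in each closed subsector, it is holomorphic for large $x$ and tends to $0$ uniformly.

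### 2.1. Earlier results

Convergent expansions of small solutions in powers of exponentials go back to Iwano [11]. Their Borel summability, in the framework of Écalle's transseries, was proved for nonresonant rank one systems in [4], on which [5] is based. The two-scale method was later carried over to difference equations [2] and developed for Painlevé equations [6, 15]. For scalar first order equations, [7] gives a global description and the positions of singularities to all orders.

Summable normal forms for *small* $y$ were obtained in [1, 3], and by De Maesschalck and Kristiansen [8] for any rank and with Jordan blocks. Lemma 5 below is a variant of these results on an invariant manifold. It uses norms of the kind introduced in [4], and treats Jordan blocks as [8] does.

The a priori estimate in Lemma 6 uses the doubling argument of [12], a relative of Zalcman's lemma. Limits of rescaled translates of solutions have been used by Steinmetz [13] and by Duistermaat and Joshi [9]. Theorem 4 rests on a theorem of Wiegerinck [14].

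### 2.2. Further notations

Let $\arg x=\theta_0$ be a direction which is not antistokes. After a rotation, the next antistokes direction counterclockwise is $\arg x=\pi/2$. Then $|\theta_0|<\pi/2$.

Put $\Lambda$ in Jordan form. Let $\lambda_1,\dots,\lambda_r$ be its positive eigenvalues and $\lambda_{r+1},\dots,\lambda_s$ those with negative imaginary part, with multiplicity. These $s$ eigenvalues are exactly those with $\Re(e^{i\theta_0}\lambda_j)>0$.

Let $l$ be $r$ or $s$, and identify $\mathbb C^l$ with $\mathbb C^l\times\{0\}\subset\mathbb C^n$. For $k\in\mathbb N_0^l$ write $k\cdot\lambda=\sum_{j\le l} k_j\lambda_j$. Then, with $c>0$,
$$\Re(e^{i\theta_0}\,k\cdot\lambda)\ge c|k|. \tag{3}$$
A monomial $w^ke_j$, $w\in\mathbb C^l$, is *resonant* if $k\cdot\lambda=\lambda_j$. There are finitely many such monomials, and they have $j\le l$ and $k\ne0$. Set
$$\mathcal P_l=\{\lambda_j-k\cdot\lambda:\ j\le n,\ k\in\mathbb N_0^l\}\setminus\{0\},$$
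$$\omega=\operatorname{dist}(0,\mathcal P_r),\qquad \sigma=\min_{r<j\le s}|\Im\lambda_j|\quad(\sigma=\infty\text{ if }r=s).$$

By (3), only finitely many points of $\mathcal P_s$ satisfy $\Re(e^{i\theta_0}p)\ge0$. We can therefore fix $\theta\in(0,\pi/2)$ and a thin open sector $\Sigma_\theta$ around $\arg p=-\theta$ whose closure avoids $\mathcal P_s$ and on which $\Re(e^{i\theta_0}p)>0$.

A set $\Sigma=\Sigma_\theta\cup\Sigma_0$ is *$l$-admissible* if $\Sigma_0$ is a bounded, open, star-shaped neighborhood of $0$ whose closure avoids $\mathcal P_l$.

For a formal series $a=\sum_{m\ge0}a_mz^m$ put
$$\mathcal Ba(p)=\sum_{m\ge1}\frac{a_m\,p^{m/q-1}}{\Gamma(m/q)}.$$
Let $\mathcal A_\nu(\Sigma)$ consist of the series for which $\mathcal Ba$ converges for small $p\neq0$, continues analytically along the rays of $\Sigma$ (for every determination of $\arg p$), and satisfies
$$\|a\|_\nu=|a_0|+\sup_{\psi}\int_{\Sigma\cap e^{i\psi}\mathbb R_+}|\mathcal Ba(p)|\,e^{-\nu|p|}\,|dp|<\infty .$$
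The *Borel sum* of $a$ is denoted by the same letter:
$$a(x)=a_0+\int_0^{\infty e^{-i\theta}}e^{-px}\,\mathcal Ba(p)\,dp .$$
It is defined in
$$V=\{|x|>R,\ \theta_0\le\arg x\le\pi/2+\eta\}.$$
Here $R$ is large and is increased when necessary. The number $\eta\in(0,\theta)$ is so small that $\theta_0<\pi/2-\eta$ and $\Re(\lambda_jx)>0$ in $V$ for $r<j\le s$.

A series $\sum H_m(w)z^m$ is *$\Sigma$-summable at $w_0$* if, for some $\nu$, its components are holomorphic maps from a neighborhood of $w_0$ to $\mathcal A_\nu(\Sigma)$. It is *summable* if this holds for every $r$-admissible $\Sigma$. Its Borel transform is then analytic along every segment from $0$ that avoids $\mathcal P_r$. The properties of these spaces that we need are proved in §6.

The two-scale expansion is the formal solution $\Phi=\sum F_m(w)z^m$, $G=\sum G_m(w)z^m$ of
$$\partial_x\Phi+\partial_w\Phi\;G=f(z,\Phi),\qquad w\in\mathbb C^l, \tag{4}$$
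such that

- $G$ has only resonant terms;
- $\Phi-w$ has only nonresonant terms;
- $F_0(w)=w+O(|w|^2)$.

It exists and is unique (Lemma 5). We reserve $\Phi,G,F_m$ for $l=r$, and then write $\xi$ for $w$. For $l=s$ we write $\Phi^*,G^*$ and $w=(\xi,\zeta)$.

The second scale will be a solution of
$$\xi'=G(x,\xi). \tag{5}$$
We denote by $\varphi_t$ the flow of $G_0$. It is defined for all $t\in\mathbb C$ (§4.2), and $F_0(\varphi_t\xi)$ solves (2).

### 2.3. Heuristic discussion

Near $i\mathbb R_+$ the modes with $\Im\lambda_j<0$ are exponentially small. The solution should therefore be a function of $z$ and of the $r$ oscillatory modes.

Any sheet of $F_0$ is reached from small $\xi$ by integrating (1) along a path of bounded length. This operation depends holomorphically on $z$ and on the initial value, so it should create no singularities in the Borel plane. The Gevrey constant on each sheet should thus be the one at $\xi=0$. We use this observation in place of estimates on the recursion for the $F_m$.

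## 3. Main results

In this section $y$ is a solution of (1) that tends to $0$ along $\arg x=\theta_0$.

### 3.1. Asymptotic behavior of $y(x)$ up to the edge

**Theorem 1.** *There is a compact neighborhood $B$ of $0$ in $\mathbb C^r$, independent of $y$, with the following properties.*

*(i) There is a solution $\xi(x)$ of (5) in $V$ such that $y$ is holomorphic in $\mathcal S=\{x\in V:\xi(x)\in B\}$ and, for some $c>0$,*
$$y(x)=\Phi(x,\xi(x))+O(e^{-c|x|})\qquad(x\in\mathcal S). \tag{6}$$
*The error term vanishes if $r=s$.*

*If $\xi\equiv0$, then $y\to0$ in all of $V$. Otherwise*
$$\mathcal C=\{x\in V:\xi(x)\in\partial B\}$$
*is a curve $\Re x=\gamma(\Im x)$ with $\gamma(v)=o(v)$, and $\mathcal S$ is the part of $V$ on its right. In that case $y$ decays for $\theta_0<\arg x<\pi/2$ and is bounded away from $0$ on $\mathcal C$.*

*(ii) Either $y$ is a holomorphic function of $z$ at $z=0$, or its maximal sector of decay has opening at most $(2q+1)\pi$. In the second case both edges are antistokes directions. After a rotation, and a reflection for the lower edge, each is described by (i) with $\xi\not\equiv0$.*

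**Comment.** Suppose $q=1$ and the only resonant monomials are the $\xi_je_j$. Then $G_j=(-\lambda_j+\alpha_j/x+b_j)\xi_j$ with $b_j=O(x^{-2})$. Dividing $\mathcal Bb_j$ by $-p$ gives a summable primitive $c_j=O(x^{-1})$ of $b_j$, and
$$\xi_j=e^{c_j}\,C_je^{-\lambda_jx}x^{\alpha_j}.$$
By Lemma 8(d) the factors $e^{c_j}$ can be absorbed into $\Phi$ without affecting $F_0$ or summability. For $r=1$ the result is the expansion of [5].

### 3.2. Continuation beyond the edge

From now on $\xi\not\equiv0$. A path $\tau:[0,1]\to\mathbb C$ with $\tau(0)=0$ is *regular for* $\xi_0\in B\setminus\{0\}$ if the solution $u(t)=F_0(\varphi_t\xi_0)$ of (2) continues along $\tau$ with $(0,u)\in\Omega$.

For $r=1$ we have $\varphi_t\xi=e^{-\lambda_1t}\xi$. Regular paths then reach the whole Riemann surface of $F_0$ over $\mathbb C\setminus\{0\}$, as far as $(0,F_0)$ stays in $\Omega$.

**Theorem 2.** *Let $U\subset B\setminus\{0\}$ be compact, and let $\tau$ be regular for each $\xi_0\in U$.*

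*(i) All the $F_m$ continue analytically along $v\mapsto\varphi_{\tau(v)}\xi_0$. The continued series $\Phi^\tau=\sum F_mz^m$ is summable at the endpoint. In particular, for every $b<\omega$ there is $K$ such that, near these endpoints,*
$$|F_m(\xi)|\le K\,\Gamma(1+m/q)\,b^{-m/q}\qquad(m\ge0). \tag{7}$$

*(ii) If $x_0\in\mathcal S$ is large and $\xi(x_0)\in U$, then $y$ continues along $x_0+\tau$. At the endpoint $x$, for every $\sigma'<\sigma$,*
$$y(x)=\Phi^\tau(x,\xi(x))+O(e^{-\sigma'|x|}), \tag{8}$$
*with no error if $r=s$. For every $\beta<\min(\omega,\sigma)$ there is $K$ such that, for all large such $x$ and all $M\ge1$,*
$$\Big|y(x)-\sum_{m<M}F_m(\xi(x))\,x^{-m/q}\Big|\le K\,\Gamma(1+M/q)\,(\beta|x|)^{-M/q}. \tag{9}$$

*(iii) These constants are optimal. For every choice of eigenvalues with $r\geq1$, there are systems for which (7) fails for all $b>\omega$, and systems for which (9) fails for all $\beta>\min(\omega,\sigma)$.*

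**Comment.** For $q=1$, (9) is the Gevrey estimate of [5, Theorem 2(ii)]. The constant $B_2$ of that estimate can thus be any number larger than $1/\min(\omega,\sigma)$, on every sheet.

### 3.3. Singularity analysis

Call $f$ *coercive* if, in some linear coordinates, there are $\rho,c>0$ and weights $\mu_j>0$ for which the following hold when $|z|\le\rho$. Here $\langle y\rangle=\max_j|y_j|^{1/\mu_j}$.

- (a) $|f|\to\infty$ at each finite boundary point of $\Omega$.
- (b) $\max_j|f_j(z,y)|^{1/(\mu_j+1)}\ge c\langle y\rangle$ whenever $\langle y\rangle\ge1/c$.

Generic polynomial systems of degree at least two are coercive. Further cases are listed in §5.1.

Let $x_N\in\mathcal C$ tend to infinity, with $\xi(x_N)\to\xi_0$. Since $\partial B$ is compact, every unbounded sequence in $\mathcal C$ has such a subsequence. Put $u(t)=F_0(\varphi_t\xi_0)$, and let $\tau$ be regular for $\xi_0$.

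**Theorem 3.** *(i) For any $f$, $y(x_N+t)\to u(t)$ uniformly along $\tau$. Suppose $\tau$ ends with a full turn around a circle, and $u$ does not extend holomorphically to the enclosed disk. Then neither does $y(x_N+\cdot)$, for large $N$.*

*(ii) If $f$ is coercive, the radius of convergence of $y$ at $x_N+\tau(1)$ tends to that of $u$ at $\tau(1)$, which is finite. Hence every singular point of $u$, on any sheet and whether isolated or not, lies within $o(1)$ of a singular point of $y(x_N+\cdot)$ on the corresponding sheet.*

*(iii) If $f$ is coercive, the radius of convergence of $y$ at the large points of $\mathcal C$ is bounded above by a constant. Consequently, a solution tending to $0$ along a direction that is not antistokes is either holomorphic in $z$ at $z=0$, or has singularities with bounded gaps along both edges of its sector of decay.*

**Comments.**

1. Let $q=r=\lambda_1=1$. By (ii), every singular point $\xi_*\neq0$ of $F_0$ reached through $\mathbb C\setminus\{0\}$ gives an array of singularities of $y$ at
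$$2\pi iN+\alpha_1\ln(2\pi iN)+\ln C_1-\ln\xi_*+o(1).$$
This is the array found in [5] for isolated $\xi_*$. Proposition 7 refines the formula. For $r>1$ the singularities need not be nearly periodic (§5.3).

2. Invertibility of $\Lambda$ is needed in (iii). The coercive equation $y'=-y^3$ has the solution $(2x)^{-1/2}$, which decays in all directions and has no singularities for $x\neq 0$.

The next result shows that coercivity cannot be omitted from (ii) or (iii). It also shows that the word "isolated" cannot be omitted from [5, Theorem 2(iii)].

**Theorem 4.** *Let $q=1$, $n=6$, and let $\lambda_2,\dots,\lambda_6$ be arbitrary nonreal numbers. There are an entire $f$ with $\Lambda=\operatorname{diag}(1,\lambda_2,\dots,\lambda_6)$ and a solution $y$ decaying for $|\arg x|<\pi/2$, with $\xi(x)=e^{-x}$, such that $F_0$ has finite radius of convergence while $y$ is holomorphic in $\mathbb C\setminus\{0\}$.*

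## 4. Proofs and further results

### 4.1. The normal form near the origin

**Lemma 5.** *For $l\in\{r,s\}$, equation (4) has a unique formal solution normalized as in §2.2. It is $\Sigma$-summable at $w=0$ for every $l$-admissible $\Sigma$.*

*Proof.* The linear part of $G_0$ must be $-\Lambda w$. Consider any later term of (4), of order $m$ in $z$ and degree $d$ in $w$. It has the form
$$\Lambda\phi-\partial_w\phi\,\Lambda w+\chi=\text{terms already determined},$$
where $\phi$ and $\chi$ are the $(m,d)$ terms of $\Phi$ and $G$. The operator acting on $\phi$ preserves the span of the nonresonant monomials. Its eigenvalues there are the numbers $\lambda_j-k\cdot\lambda\neq0$. This proves formal existence and uniqueness.

Write $D=\operatorname{diag}(\lambda_j)$, $\Phi=w+\phi$, $G=-Dw+J$, and
$$H(\phi)=f(z,w+\phi)+D(w+\phi).$$
Let $\Pi$ be the projection on resonant terms. A resonant field preserves the weight $k\cdot\lambda$ of monomials, so $\partial_w\phi\,J$ is nonresonant. Thus (4) is equivalent to
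$$J=\Pi H(\phi),\qquad \phi=L^{-1}\big[(I-\Pi)H(\phi)-\partial_w\phi\;\Pi H(\phi)\big]. \tag{10}$$
Here $L$ acts on the coefficient of $w^ke_j$ as $\partial_x+\kappa$, with $\kappa=\lambda_j-k\cdot\lambda$. It multiplies the constant term by $\kappa$ and the Borel transform by $\kappa-p$.

For nonresonant $(j,k)$ and $p\in\overline\Sigma$ we have
$$|\kappa-p|\ge(1+|k|)/C.$$
For large $|k|$ this follows from (3), since $\Re(e^{i\theta_0}p)$ is bounded below on $\Sigma$. For the finitely many other $k$ it holds because $\kappa\notin\overline\Sigma$. The constant $C$ depends only on $\Sigma$ and the eigenvalues.

We use the Banach algebra norm $\|\sum a_kw^k\|=\sum\|a_k\|_\nu\,\delta^{|k|}$, and the maximum over components for vectors. Since $J$ vanishes at $w=0$, the operation $\phi\mapsto\partial_w\phi\,J$ does not lower degrees. The factor $|k|$ produced by differentiation is therefore absorbed by $L^{-1}$:
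$$\|L^{-1}\|\le C,\qquad \|L^{-1}(\partial_w\phi\,J)\|\le C\delta^{-1}\|\phi\|\,\|J\|. \tag{11}$$

Put $\epsilon=1/(14C)$. A diagonal rescaling of coordinates, which respects the normalization, makes the off-diagonal entries of $\Lambda$ at most $\epsilon$. Next take $\delta$ small, and then $\nu$ so large that $\|z\|_\nu\le\delta^2$. On the ball $\|\phi\|\le\delta$ we then have $\|H(\phi)\|\le3\epsilon\delta$, and $H$ has Lipschitz constant at most $2\epsilon$.

By (11), the right side of the second equation in (10) has norm at most $6C\epsilon\delta<\delta$ and Lipschitz constant at most $7C\epsilon=1/2$. It preserves the closed subspace of nonresonant $\phi$ whose $z^0$ term is $O(|w|^2)$. Its fixed point in this subspace is the formal solution. $\square$

A resonant monomial $w^ke_j$ with $j\le r$ involves only $\xi$. One with $r<j\le s$ vanishes at $\zeta=0$. By uniqueness,
$$\Phi^*(x,\xi,0)=\Phi(x,\xi),\qquad (G^*_1,\dots,G^*_r)=G(x,\xi). \tag{12}$$
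By Lemma 8, the Borel sums satisfy (4). Hence $\Phi^*$ maps small solutions of $w'=G^*(x,w)$ to solutions of (1), and $\Phi$ does the same for (5).

### 4.2. The second scale

For $\kappa\in\{\lambda_1,\dots,\lambda_s\}$ let $W_\kappa$ be the vector of all monomials $w^k$ with $k\cdot\lambda=\kappa$. Each coordinate $w_j$ is an entry of $W_{\lambda_j}$. For real $\kappa$, $W_\kappa$ depends only on $\xi$.

Since $G^*$ preserves weights, along the solutions of $w'=G^*$ we have
$$W_\kappa'=\big(-\kappa+\mathcal N_\kappa+E_\kappa(x)\big)W_\kappa. \tag{13}$$
The entries of $E_\kappa$ are Borel sums without constant term, and $\mathcal N_\kappa$ is a constant matrix. It is nilpotent, because $G_0^*+Dw$ consists of a nilpotent linear part and of terms that raise the degree.

The system (13) is linear. So solutions of $w'=G^*$ extend to all of $V$, and $\varphi_t$ is defined for all $t$. In a suitable norm $\mathcal N_\kappa$ is as small as we wish. Grönwall's inequality therefore shows that, unless $W_\kappa\equiv0$,
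$$\ln\|W_\kappa\|=-\Re(\kappa x)+o(|x|)\qquad(x\in V). \tag{14}$$

For real $\kappa$ fix norms in which $\|\mathcal N_\kappa\|\le\kappa/4$, and put
$$[\xi]=\max_{\kappa\in\{\lambda_1,\dots,\lambda_r\}}\|W_\kappa(\xi)\|^{1/\kappa}.$$
This function is continuous, positive for $\xi\neq0$, and satisfies $[e^{-tD}\xi]=e^{-t}[\xi]$ for real $t$. By (13), for $t\ge0$ and along horizontal segments far out in $V$,
$$[\varphi_t\xi]\le e^{-t/2}[\xi],\qquad[\xi(x+t)]\le e^{-t/2}[\xi(x)]. \tag{15}$$

We take $B=\{[\xi]\le\delta_0\}$, with $\delta_0$ so small that:

- $\Phi^*$ is $\Sigma$-summable on $B\times\{0\}$ for one $s$-admissible $\Sigma$;
- $(0,F_0)\in\Omega$ on $B$;
- $F_0$ and $f(0,F_0)$ do not vanish on $B\setminus\{0\}$.

### 4.3. Proof of Theorem 1

(i) Let $\Pi_s$ be the projection on the first $s$ coordinates. As $x_0\to\infty$ on the ray $\arg x=\theta_0$, the map $\Pi_s\Phi^*(x_0,\cdot)$ converges uniformly near $0$ to a map tangent to the identity. So for large $x_0$ there is $w_0=o(1)$ with
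$$\Pi_s\Phi^*(x_0,w_0)=\Pi_sy(x_0).$$
Let $w(x)$ solve $w'=G^*$, $w(x_0)=w_0$. We have $G^*=-\Lambda w+O(|w|^2)+o(1)|w|$, and all $s$ modes are damped on the ray. Hence $w$ remains small there.

The difference $d=y-\Phi^*(x,w(x))$ is bounded on the ray beyond $x_0$. It satisfies $\Pi_sd(x_0)=0$ and $d'=(-\Lambda+E)d$, where $\sup\|E\|\to0$ as $x_0\to\infty$. Therefore
$$d(x)=\int_{x_0}^xe^{-\Lambda(x-t)}\Pi_sEd\,dt-\int_x^{\infty e^{i\theta_0}}e^{-\Lambda(x-t)}(I-\Pi_s)Ed\,dt .$$
Both kernels decay exponentially, so $\sup|d|\le\frac12\sup|d|$ for large $x_0$. Thus, on the ray,
$$y(x)=\Phi^*(x,\xi(x),\zeta(x)). \tag{16}$$

By (12), $\xi$ solves (5). By (14), $\zeta=O(e^{-c|x|})$ in $V$. If $\xi\equiv0$, then (16) extends to $V$ and $y\to0$ there.

Otherwise (14) gives
$$\ln[\xi(x)]=-\Re x+o(|x|). \tag{17}$$
By (15) and (17), each high horizontal line meets $\mathcal C$ exactly once, at a point which varies continuously and has $\Re x=o(|x|)$. The set $\mathcal S$ is the region on the right of this curve.

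Identity (16) extends to $\mathcal S$ by analytic continuation, and with (12) it gives (6). It also gives decay for $\theta_0<\arg x<\pi/2$. On $\mathcal C$ we have $y=F_0(\xi)+o(1)$, which is bounded away from $0$.

(ii) By (i) and its mirror image, $y$ decays in an open sector containing the ray. Suppose the maximal such sector has a finite edge. Apply (i) to a ray in the sector so close to that edge that no antistokes direction lies strictly between them. It follows that the edge is antistokes and that $\xi\not\equiv0$ there.

Suppose the opening exceeds $(2q+1)\pi$. Then $y(x)$ and $y(xe^{2\pi iq})$ solve (1) and tend to $0$ in a common closed sector of opening $\pi$, whose boundary rays may be taken not antistokes. By (14) and (16), their difference is exponentially small on a boundary ray.

A bounded holomorphic function in a half-plane which is exponentially small on a boundary ray vanishes identically. So $y$ is single-valued and bounded as a function of $z$, and is holomorphic at $z=0$. $\square$

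### 4.4. Proof of Theorem 2 (i)

Fix an $r$-admissible $\Sigma$. Let $\Psi_t(x,\xi)$ be the value at $x+t$ of the solution of (5) that equals $\xi$ at $x$.

By Lemma 5, the matrices $\mathcal M(x)$ of the systems (13) with real $\kappa$ have entries in $\mathcal A_\nu(\Sigma)$. The map $\Psi_t$ is read off from the solutions of
$$\partial_tZ=\mathcal M(x+t)Z,\qquad Z(0)=I.$$
By Lemma 8(c), on bounded sets of $t$ this is a linear equation with continuous coefficients in a Banach algebra $\mathcal A_{\nu'}(\Sigma)$. Hence $\Psi_t$ is a polynomial in $\xi$ with coefficients in that algebra. Its $z^0$ term is $\varphi_t$.

Let $\tau$ be regular for $\xi_0$, and assume for now that $\Phi$ is $\Sigma$-summable at $\xi_0$. Let $Y(z,y_0)$ be the value at the end of $\tau$ of the solution of
$$\frac{dY}{dt}=f\big(z(1+tz^q)^{-1/q},Y\big),\qquad Y|_{t=0}=y_0 .$$
This is (1) along the path $x+\tau$. By holomorphic dependence on parameters, $Y$ is holomorphic near $(0,F_0(\xi_0))$. With $t=\tau(1)$, define
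$$\Phi^\tau(x,\xi)=Y\Big((x-t)^{-1/q},\ \Phi\big(x-t,\Psi_{-t}(x,\xi)\big)\Big). \tag{18}$$
By Lemma 8(c) and (d), this series is $\Sigma$-summable at $\varphi_t\xi_0$, and (18) also holds for the sums.

We check that $\Phi^\tau$ is the analytic continuation of $\Phi$. Let $\xi(\cdot)$ be the solution of (5) through $(x,\xi)$. Then (18) is the value at $x$ of the solution $\Phi(\cdot,\xi(\cdot))$ of (1), continued along $x-t+\tau$. A small displacement of the endpoint $t$ only moves the point at which this continuation starts, so it does not change the value.

Thus the germs (18) attached to the subpaths $\tau|_{[0,v]}$ agree for neighboring $v$. So do their asymptotic coefficients, and for $v=0$ these are the $F_m$. This proves the claim.

It remains to remove the assumption on $\xi_0$. By (15) and Lemma 5, $\Phi$ is $\Sigma$-summable at $\varphi_T\xi_0$ for large $T>0$. The segment from $0$ to $-T$ is regular for this point, and its image stays in $B$, where the $F_m$ are single-valued. By what was just proved, $\Phi$ is $\Sigma$-summable at $\xi_0$.

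Finally, take $\Sigma\supset\{|p|\le b\}$. Cauchy's inequalities for the Borel transform, in the variable $p^{1/q}$, give (7). The constant is uniform by compactness of $U$. $\square$

### 4.5. Proof of Theorem 2 (ii)

If $\xi(x_0)\in U$, then $\Re x_0=o(|x_0|)$ by (17). So (14) gives $\zeta(x_0)=O(e^{-\sigma'|x_0|})$. By (12) and (16),
$$y(x_0)=\Phi(x_0,\xi(x_0))+O(e^{-\sigma'|x_0|}).$$
Apply the holomorphic map $Y(x_0^{-1/q},\cdot)$ to both sides and use (18). This gives the continuation of $y$, and (8).

Estimate (9) follows from (8), Lemma 9, and the inequality
$$e^{-v}\le\Gamma(1+a)\,v^{-a}\qquad(v>0,\ a\ge0). \tag{19}$$
The latter holds because $\Gamma(1+a)\ge\int_v^\infty t^ae^{-t}dt\ge v^ae^{-v}$. $\square$

### 4.6. Proof of Theorem 2 (iii)

Choose $\kappa=\lambda_j-k\cdot\lambda\in\mathcal P_r$ with $|\kappa|=\omega$. We may assume that $y^k$ does not involve $y_j$. Indeed, if it does, then $\omega=(k-e_j)\cdot\lambda\ge\min_{i\le r}\lambda_i$, and the minimum is also attained with $k=0$.

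For the system $y'=-Dy+x^{-1}y^ke_j$ we have $G=-D\xi$ and
$$\Phi=\xi+\xi^ke_j\sum_{m\ge1}(m-1)!\,(\kappa x)^{-m}.$$
So (7) fails for $b>\omega$ wherever $\xi^k\ne0$. Subtracting two consecutive inequalities (9) at a fixed $x$ shows that (9) fails for $\beta>\omega$.

Now suppose $\sigma<\omega$. Take $y'=-Dy$ and $y=e^{-\lambda_1x}e_1+e^{-\lambda_jx}e_j$, where $\Im\lambda_j=-\sigma$. On $\mathcal C$ the left side of (9) is $e^{-\sigma|x|+O(1)}$ for every $M$. For $M=\lfloor q\beta|x|\rfloor$ the right side is $e^{-\beta|x|+O(\ln|x|)}$. Hence $\beta\le\sigma$. $\square$

### 4.7. Proof of Theorem 3

**Lemma 6.** *Let $f$ be coercive. There is $K$ with the following property. Suppose a solution $y$ of (1) or (2) continues holomorphically from $x_0$ to the disk $|x-x_0|<d$, on which $|z|\le\rho$. Then $(z,y)$ stays in $\Omega$, and*
$$\langle y(x_0)\rangle\le K(1+1/d),\qquad |y'(x_0)|\le K/d\quad\text{if }d\ge2 .$$
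*For (2), $z$ is understood to be $0$.*

*Proof.* Since $f(z,y)=y'$ is locally bounded, (a) prevents $(z,y)$ from reaching $\partial\Omega$. By a limiting argument we may assume that $y$ is holomorphic on the closed disk. We may also assume $\langle y(x_0)\rangle\ge1/c$.

Let $x_1$ maximize $(d-|x-x_0|)\langle y(x)\rangle$ on the disk. Put $d_1=d-|x_1-x_0|$ and $A=\langle y(x_1)\rangle$. Then
$$d_1A\ge d\,\langle y(x_0)\rangle,\qquad A\ge1/c,\qquad \langle y(x)\rangle\le2A\ \text{ for }|x-x_1|\le d_1/2 .$$
By (b) and Cauchy's inequality, for some $j$,
$$(cA)^{\mu_j+1}\le|y_j'(x_1)|\le2(2A)^{\mu_j}/d_1 .$$
Thus $d_1A\le(2/c)^{\mu_j+1}$, which gives the first estimate.

For $d\ge2$ the first estimate bounds $y$ on $|x-x_0|\le d/2$, independently of $d$. Cauchy's inequality then gives the second. $\square$

*Proof of (i).* By (6), $y(x_N)\to u(0)$. Continuous dependence on parameters gives uniform convergence in a neighborhood of $\tau$. If infinitely many of the functions $y(x_N+\cdot)$ extended to the disk, they would converge there by the maximum principle. The limit would extend $u$.

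*Proof of (ii).* Let $R_N$ and $R_*$ be the radii of convergence of $y$ and $u$. On a closed disk of radius less than $R_*$, the point $(0,u)$ stays in $\Omega$ by Lemma 6. Continuous dependence then gives $\liminf R_N\ge R_*$.

Suppose $R_N>R'>R_*$ for infinitely many $N$. By Lemma 6 the corresponding functions $y(x_N+\cdot)$ are locally uniformly bounded in the disk of radius $R'$. By Vitali's theorem $u$ extends to this disk, a contradiction. So $R_N\to R_*$.

If $R_*=\infty$, Lemma 6 gives $u'\equiv0$. This is impossible, since $u'(0)=f(0,F_0(\xi_0))\ne0$.

For the last assertion, let $u$ be continued along a path up to a singular endpoint. The proper initial parts of this path are regular, and the radii of convergence of $u$ at their ends tend to $0$. Apply $R_N\to R_*$ to these parts.

*Proof of (iii).* On $\mathcal C$ we have $y'=f(0,F_0(\xi))+o(1)$, so $|y'|\ge c_0>0$ for large $x$. By Lemma 6, the radius of convergence there is at most $\max(2,K/c_0)$. The last assertion follows from Theorem 1(ii). $\square$

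### 4.8. Proof of Theorem 4

Wiegerinck [14] proved that the set
$$E=\{(z,w)\in\mathbb C^2: z\neq0,\ w=e^{-1/z}\}$$
equals its pluripolar hull. In particular there is a plurisubharmonic function $\psi$ on $\mathbb C^2$ with $\psi=-\infty$ on $E$ and $\psi(0,0)>-\infty$.

Let $\mathcal D$ be the component containing $(0,0)$ of the open set $\{\psi+\ln|w|<0\}$. It is pseudoconvex. It contains $E$, because $E$ is connected and accumulates at $(0,0)$.

It does not contain the line $z=0$. Otherwise $\psi(0,w)<-\ln|w|$ for all $w$, and the maximum principle would give $\psi(0,0)=-\infty$. So there is a point $(0,\xi_*)\in\partial\mathcal D$ with $|\xi_*|>0$ minimal.

We use three facts about Stein manifolds [10, Chapters V and VII]:

- A Stein manifold of dimension two embeds properly in $\mathbb C^5$.
- Holomorphic functions on a closed submanifold of $\mathbb C^m$ extend to entire functions.
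- The ideal of such a submanifold is generated at each point by entire functions vanishing on it.

Let $h:\mathcal D\to\mathbb C^5$ be a proper embedding, from which we subtract an affine function of $w$ so that $h(0,0)=\partial_wh(0,0)=0$. The graph
$$X=\{(z,w,v):v=h(z,w)\}$$
is a closed submanifold of $\mathbb C^7$. Also $|h|\to\infty$ at the finite boundary points of $\mathcal D$.

Extend $-z^2\partial_zh-w\,\partial_wh$ from $X$ to an entire map $g:\mathbb C^7\to\mathbb C^5$. Then $g(0)=0$ and $\partial_wg(0)=0$. The components of $v-h$ generate the ideal of $X$ at $0$. So, by adding an entire map vanishing on $X$, we can arrange that
$$\partial_vg(0)=-\operatorname{diag}(\lambda_2,\dots,\lambda_6).$$

Put $y=(w,v)$ and $f=(-w,g)$. Since $E\subset\mathcal D$, the function
$$y(x)=\big(e^{-x},\,h(1/x,e^{-x})\big)$$
is holomorphic in $\mathbb C\setminus\{0\}$. It solves (1) and decays for $|\arg x|<\pi/2$.

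By uniqueness in Lemma 5, $G=-\xi$ and $\Phi=(\xi,h(z,\xi))$. Comparison with (6) gives $\xi(x)=e^{-x}$. Finally, $F_0=(\xi,h(0,\xi))$ is holomorphic for $|\xi|<|\xi_*|$ and unbounded as $\xi\to\xi_*$. $\square$

### 4.9. Position of singularities beyond all orders

**Proposition 7.** *Let $r=1$, $\xi_0\in\partial B$, and let $t_*$ be a singular point of $u(t)=F_0(\varphi_t\xi_0)$ on some sheet. Suppose there is a function $T$, holomorphic near $(0,F_0(\xi_0))$ and equal to $t_*$ there, such that $x+T(z,y)$ is constant along each solution of (1) and is a singular point of it.*

*Then there is a summable series $\Xi$, with constant term $\xi_*=\varphi_{t_*}\xi_0$, such that the corresponding singular points of $y$ satisfy*
$$\xi(x)=\Xi(x)+O(e^{-\sigma'|x|})\qquad(\sigma'<\sigma).$$
*There is no error if $r=s$.*

*Proof.* As in (18), the series
$$\Theta(x,\xi)=T\Big((x-t_*)^{-1/q},\ \Phi\big(x-t_*,\Psi_{-t_*}(x,\xi)\big)\Big)-t_*$$
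is summable at $\xi_*$. Since $t+T(0,u(t))$ is constant, we have $\Theta_0(\varphi_t\xi_*)=-t$. So $\xi_*$ is a simple zero of $\Theta_0$.

By Lemma 8(a), for large $\nu$ the map $\Xi\mapsto\Xi-\Theta(\Xi)/\Theta_0'(\xi_*)$ is a contraction of a small ball around $\xi_*$ in $\mathcal A_\nu(\Sigma)$. Its fixed point is the unique formal solution of $\Theta(\Xi)=0$ with constant term $\xi_*$. It is therefore independent of $\Sigma$.

If $x$ is one of the singular points in question, then $T((x-t_*)^{-1/q},y(x-t_*))=t_*$. As in §4.5, this gives $\Theta(x,\xi(x))=O(e^{-\sigma'|x|})$. The conclusion follows because $\Xi(x)$ is a simple zero of $\Theta(x,\cdot)$, uniformly in $x$. $\square$

By the implicit function theorem, $T$ exists whenever the singularity is a transversal crossing of a hypersurface, in a chart where the system is holomorphic up to $z=0$.

## 5. Examples

### 5.1. Example 1: coercive systems

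Let $f$ be polynomial in $y$, and give $y_j$ the weight $\mu_j$. Suppose each monomial of $f_j$ has weight at most $\mu_j+1$. Suppose also that at $z=0$ the parts of weight exactly $\mu_j+1$ vanish simultaneously only at $y=0$. Then $f$ is coercive, by homogeneity and compactness.

This covers generic systems of any degree $d\ge2$, with $\mu_j=1/(d-1)$. It also covers all scalar equations
$$h^{(n)}+\sum_{j<n}c_j(z)h^{(j)}=P(z,h),$$
where $P$ has degree $d\ge2$ in $h$ and its leading coefficient is nonzero at $z=0$. Here $h^{(j)}$ has weight $j+n/(d-1)$.

Rational systems $f=P/Q$, with $Q$ scalar and $\deg P\ge\deg Q+2$, are coercive under two generic conditions at $z=0$. The top degree part of $P$ must vanish only at the origin, and $P$ and $Q$ must have no common zero.

For instance, the equation
$$h''''-5h''+4h=h^2+x^{-2}$$
has the eigenvalues $\pm1,\pm2$, which are both collinear and resonant. The Borel transform $H$ of its small power series solution satisfies $(1-p^2)(4-p^2)H=p+H*H$. The Taylor coefficients of $H$ therefore dominate those of $p/((1-p^2)(4-p^2))$, and the series diverges. By Theorem 3(iii), *every* solution tending to zero along a ray that is not antistokes has singularities with bounded gaps along both edges of its sector.

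### 5.2. Example 2: the Painlevé equation P$_{\rm I}$

In the normalization of [5], P$_{\rm I}$ reads
$$h''+\frac{h'}x-h-\frac{h^2}2-\frac{392}{625x^4}=0 .$$
Here $r=s=1$, $\omega=1$ and $\sigma=\infty$. By Theorem 2, the two-scale expansion of a truncated solution is Borel summable between the poles, and its sum is exactly the solution.

The chart at the poles constructed in [9] is holomorphic in $1/x$, and solutions cross the pole line transversally. So Proposition 7 applies. The large poles of the first array satisfy *exactly*
$$Ce^{-x}x^{-1/2}=\Xi(x),$$
where $\Xi$ is the Borel sum of the series $12+\frac{109}{10x}+\cdots$. The first terms of this series were computed in [5, 6].

### 5.3. Example 3: arrays that are not periodic

Let $\xi'=-A(x)\xi$ and let $\ell$ be a linear form. Then $y=\xi/(1-\ell(\xi))$ solves
$$y'=-Ay-\ell(Ay)\,y .$$

Take $A=\operatorname{diag}(1,\sqrt2)$ and $\ell=\xi_1+\xi_2$. One solution has its poles at the zeros of $1-e^{-x}-e^{-\sqrt2x}$. By the theorems of Kronecker and Hurwitz, their real parts are dense in an interval.

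Next take
$$A=\begin{pmatrix}1&-1\\-1/x&1\end{pmatrix},\qquad \ell=\xi_1,\qquad \xi_1=e^{-x}\sqrt x\,I_1(2\sqrt x),$$
with $I_1$ the modified Bessel function. The poles near $i\mathbb R_+$ now satisfy $\Re x\sim\sqrt{2\,\Im x}$. So the logarithmic curves of the generic case do not persist in general.

## 6. Appendix

### 6.1. The algebras $\mathcal A_\nu(\Sigma)$

**Lemma 8.** *(a) $\mathcal A_\nu(\Sigma)$ is a Banach algebra, on which the coefficients $a_m$ are continuous. The norm decreases with $\nu$, and $\|a-a_0\|_\nu\to0$ as $\nu\to\infty$.*

*(b) If $\Re(xe^{-i\theta})>\nu$, the map $a\mapsto a(x)$ is an algebra homomorphism of norm one. Summation commutes with $\partial_x$, and $a(x)\sim\sum a_mz^m$ in $V$.*

*(c) For $|t|\le t_0$, the shift $a(x)\mapsto a(x+t)$ is a bounded homomorphism $\mathcal A_\nu\to\mathcal A_{\nu+t_0+1}$. It is continuous in $t$ and commutes with summation.*

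*(d) Let $H$ be $\Sigma$-summable at $w_0$, and let $\widetilde H$ be $\Sigma$-summable at $H_0(w_0)$. Then $\widetilde H\circ H$ is $\Sigma$-summable at $w_0$, and its sum is the composition of the sums. Convergent series in $(z,w)$ are $\Sigma$-summable.*

*Proof.* (a) With $v=p^{1/q}$ we have $\mathcal Ba\,dp=\hat a(v)\,dv$, where $\hat a$ is holomorphic in the star-shaped domain $\{v:v^q\in\Sigma\}$. Integration over the angle shows that $\|a\|_\nu$ bounds $\hat a$ locally in $L^1$, hence locally uniformly. This gives continuity of the coefficients and, with Fatou's lemma, completeness.

Products correspond to convolutions along rays, so $\|ab\|_\nu\le\|a\|_\nu\|b\|_\nu$. Splitting the integral at $|p|=\epsilon$ gives, for $\nu'>\nu$,
$$\|a-a_0\|_{\nu'}\le K\epsilon^{1/q}+e^{-(\nu'-\nu)\epsilon}\|a\|_\nu,$$
which proves the last assertion.

(b), (c) These are the usual properties of the Laplace transform, together with Watson's lemma. The derivative multiplies $\mathcal Ba$ by $-p$, and the shift multiplies it by $e^{-tp}$.

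(d) Put $w_1=H_0(w_0)$. By (a) and continuity, $\|H(w)-w_1\|_\nu$ is arbitrarily small when $w$ is close to $w_0$ and $\nu$ is large. The Taylor series of $\widetilde H$ at $w_1$, evaluated at $H(w)$, therefore converges in norm, uniformly in $w$. By (b) it can be summed term by term. The last assertion follows from $\|z\|_\nu=\nu^{-1/q}$. $\square$

### 6.2. Truncation near the antistokes direction

**Lemma 9.** *Let $\beta<\min(\omega,\sigma)$. There is an $r$-admissible $\Sigma$ with the following property. For $a$ in a bounded subset of $\mathcal A_\nu(\Sigma)$, $x$ large and $\arg x$ close enough to $\pi/2$,*
$$\Big|a(x)-\sum_{m<M}a_mz^m\Big|\le K\,\Gamma(1+M/q)\,(\beta|x|)^{-M/q}\qquad(M\ge1).$$

*Proof.* Choose $\beta<b<b_1<\min(\omega,\sigma)$. The points of $\mathcal P_r$ in the open lower half-plane have $\Im p\le-\sigma$. So the compact star-shaped set
$$\{|p|\le b_1\}\cup\{\Im p\ge-b_1,\ -\pi/2-\theta\le\arg p\le-\theta\}$$
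avoids $\mathcal P_r$. Take for $\Sigma_0$ a small neighborhood of it.

Deform the Laplace contour into three pieces:

1. the segment from $0$ to $p_1=be^{-i\arg x}$;
2. the segment from $p_1$ to $p_2=be^{-i\theta}/\sin\theta$;
3. the ray from $p_2$ to $\infty e^{-i\theta}$.

As $\arg x\to\pi/2$ we have $\Re(p_2x)=(b+o(1))|x|$, while $p_1x=b|x|$. The last two pieces therefore contribute $O(e^{-\beta|x|})$. By (19) this is within the stated bound.

On the ray through $p_1$ we have $px=|p||x|$. Let $A_M$ be the sum of the terms of $\mathcal Ba$ with $m<M$. Cauchy's inequalities give $|a_m|\le K\Gamma(m/q)\,b_1^{-m/q}$ for $m\geq1$. Hence
$$|\mathcal Ba-A_M|\ \ \text{for }|p|\le b,\qquad |A_M|\ \ \text{for }|p|\ge b,$$
are both at most $K'|p|^{-1}(|p|/b)^{M/q}$, with $K'$ independent of $M$.

The Laplace transform of $A_M$ along this ray is $\sum_{1\le m<M}a_mz^m$. It therefore differs from the contribution of the first piece by at most
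$$K'\int_0^\infty e^{-t|x|}(t/b)^{M/q}\,\frac{dt}t=K'\,\Gamma(M/q)\,(b|x|)^{-M/q}.$$
Since $\Gamma(M/q)\le q\,\Gamma(1+M/q)$, the lemma follows. $\square$
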